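\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-Gaussian chaos: arbitrary domains and the optimal density]
{Absolute continuity of non-Gaussian and Gaussian chaos:\\ arbitrary domains and the optimal density}
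\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multiplicative chaos of a log-correlated series of Laplace eigenfunctions with i.i.d.\ non-Gaussian coefficients. On intervals and cubes, the work of Kim and Kriechbaum and of Basu Roy Chowdhury and Ganguly couples this measure to an equivalent Gaussian multiplicative chaos. We construct such a coupling on every bounded open subset of $\R^d$ and on every closed manifold, with no hypothesis on the boundary or the eigenfunctions. One coupling serves the whole subcritical regime. If $R$ is its Radon--Nikodym derivative, then the chaos mass of $\{|\log R|>t\}$ is locally at most $e^{-ct^2}$. This is optimal: under any coupling that makes the measures equivalent, the same mass is at least $e^{-Ct^2}$ in every open set. In particular, $R$ can be locally in every $L^p$, $p<\infty$, but it is never bounded.
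\end{abstract}

\maketitle

\section{Introduction}
This article asks how close the multiplicative chaos of a non-Gaussian random Fourier series can be brought to a \emph{Gaussian multiplicative chaos} (GMC) by a coupling. We measure closeness by the size of the Radon--Nikodym derivative. We first define the model and state the results. We then recall earlier work and outline the proofs.

Throughout, $d\ge1$, and $D$ is either a non-empty bounded open subset of $\R^d$, carrying the Dirichlet Laplacian, or a closed connected Riemannian manifold of dimension $d$. Let $0<\omega_1^2\le\omega_2^2\le\cdots$ be the non-zero eigenvalues of $-\Delta$, and let $(\phi_k)$ be any corresponding real orthonormal eigenfunctions. For $n\ge1$, set
\begin{equation}\label{eq:field}
S_{n,a}(x):=\sum_{\omega_k\le e^n}a_kf_k(x),\qquad f_k:=c_k\phi_k,\qquad c_k^2:=\frac{(2\pi)^d}{|\mathbb S^{d-1}|}\,\omega_k^{-d},
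\end{equation}
where the $a_k$ are i.i.d.\ and
\begin{equation}\label{eq:conds}
\E[a_1]=0,\qquad \E[a_1^2]=1,\qquad \E[e^{\lambda a_1}]<\infty\ \text{ for all }\lambda\in\R .
\end{equation}
The constant in $c_k$ makes the variance of $S_{n,a}(x)$ equal to $n+O(1)$. For $\gamma>0$, define
\begin{equation}\label{eq:chaos}
\mu_{n,\gamma,a}(\d x):=\frac{e^{\gamma S_{n,a}(x)}}{Z_{n,\gamma,a}(x)}\,\d x,\qquad Z_{n,\gamma,a}(x):=\E\big[e^{\gamma S_{n,a}(x)}\big].
\end{equation}
For $\gamma\in(0,\sqrt{2d})$, these measures converge almost surely to a measure $\mu_{\gamma,a}$ of full support (Proposition~\ref{prop:exist}). For a standard Gaussian sequence $g$, the limit $\mu_{\gamma,g}$ is a GMC.

When $D=\R/\mathbb Z$ with the trigonometric basis, the $f_k$ are the functions $j^{-1/2}\cos(2\pi jx)$ and $j^{-1/2}\sin(2\pi jx)$, and $\mu_{\gamma,a}$ is the measure constructed by Junnila \cite{Jun}. In this case Kim and Kriechbaum \cite[Theorem~1.1]{KK} found, for each $\gamma\in(1,\sqrt2)$, a coupling under which $\mu_{\gamma,a}$ and $\mu_{\gamma,g}$ are equivalent. Basu Roy Chowdhury and Ganguly \cite{BG} extended this to all subcritical $\gamma$, and to cubes. Two questions remain. \emph{Does the result hold on a general domain? How well behaved can the density be?} Our two theorems answer them. Whenever the measures are equivalent, we write
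\[
R_\gamma:=\frac{\d\mu_{\gamma,a}}{\d\mu_{\gamma,g}},\qquad \bar\mu_\gamma:=\mu_{\gamma,a}+\mu_{\gamma,g}.
\]

\begin{theorem}\label{thm:main}
Let $a$ satisfy \eqref{eq:conds}. There are a constant $c>0$ and a coupling of $a$ with an i.i.d.\ standard Gaussian sequence $g$ such that, for every $\gamma\in(0,\sqrt{2d})$, almost surely
\[
\mu_{\gamma,g}\ll\mu_{\gamma,a}\ll\mu_{\gamma,g}
\]
and, for every compact $K\subseteq D$,
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\ t^{-2}\log\bar\mu_\gamma\big[K\cap\{|\log R_\gamma|>t\}\big]\le-c .
\end{equation}
In particular, $R_\gamma$ and $1/R_\gamma$ belong to $L^p_{\rm loc}(\bar\mu_\gamma)$ for all $p<\infty$.
\end{theorem}

No coupling improves on \eqref{eq:upper}, apart from the value of $c$.

\begin{theorem}\label{thm:lower}
Let $a$ satisfy \eqref{eq:conds}, with $a_1$ not Gaussian, and let $\mathsf W>0$ be the quadratic Wasserstein distance between the law of $a_1$ and $\mathcal N(0,1)$. For every non-empty open $O\subseteq D$ there is $C_O<\infty$ with the following property. For every coupling of $a$ with an i.i.d.\ standard Gaussian sequence $g$ and every $\gamma\in(0,\sqrt{2d})$, almost surely on the event that $\mu_{\gamma,a}$ and $\mu_{\gamma,g}$ are equivalent,
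\begin{align}
\liminf_{t\to\infty}\ t^{-2}\log\bar\mu_\gamma\big[O\cap\{\pm\log R_\gamma>t\}\big]&\ge-C_O\quad\text{for both signs},\label{eq:lower1}\\
\liminf_{t\to\infty}\ t^{-2}\log\bar\mu_\gamma\big[\,|\log R_\gamma|>t\,\big]&\ge-\frac1{2\mathsf W^2}.\label{eq:lower2}
\end{align}
In particular, neither $R_\gamma$ nor $1/R_\gamma$ is essentially bounded on any non-empty open set.
\end{theorem}

\begin{remark}[General domains]
In \cite[Theorem~4.1]{KK}, general domains are treated for $\gamma>\sqrt d$ under a growth condition on $\|\nabla\phi_k\|_\infty$. The full subcritical regime is left open in \cite[Remark~4.2]{KK}. Theorem~\ref{thm:main} settles this and removes the growth condition. On a closed manifold, and in particular on the circle, one may take $K=D$.
\end{remark}

\begin{remark}[Uniform approximation of the field]\label{rk:field}
Under our coupling, almost surely,
\[
\sup_K|S_{n,a}-S_{n,g}|=O(\sqrt n)\qquad\text{for every compact }K\subseteq D .
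\]
Thus the largest value of the difference has the size of a typical value of either field. Moreover, the difference converges at every point where $S_{n,g}/n$ has a non-zero limit. Both facts are immediate from Proposition~\ref{prop:key}. By Lemma~\ref{lem:far}, no coupling achieves $o(\sqrt n)$ on any open set unless $a_1$ is Gaussian.
\end{remark}

\subsection{Background on GMC}
Kahane \cite{Kah} defined the exponential of a log-correlated Gaussian field as a limit of measure-valued martingales. The limit is non-degenerate exactly when $\gamma<\sqrt{2d}$, and it does not depend on the approximation \cite{Sha,Ber}. It is carried by the \emph{thick points}, where $S_{n,g}/n\to\gamma$; see \cite{RV} for a survey. Our Gaussian field has covariance proportional to $(-\Delta)^{-d/2}$. For a planar domain it is the Dirichlet Gaussian free field.

\subsection{Results on non-Gaussian multiplicative chaos}
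Junnila \cite{Jun} constructed the subcritical chaos for a class of sums of independent fields. The coupling of \cite{KK} is built one frequency block at a time. Its main idea, which we also use, is that a block needs to be matched only near the points that are currently thick. The matching is done with Yurinskii's coupling in \cite{KK}. In \cite{BG} it is done with Skorokhod embeddings, following the martingale method of \cite{EMZ}, and the error is controlled through the explicit form of the trigonometric basis. These couplings depend on $\gamma$, and the two theorems assert equivalence without a bound on the density.

For random Euler products the picture is different. Saksman and Webb \cite{SW} obtained a bounded density, and Hu, Kim and Kriechbaum \cite{HKK} obtained a continuous density for twisted products. Kim and Kriechbaum point out that their density for Fourier series need not be bounded. Theorem~\ref{thm:lower} shows that no coupling can make it bounded.

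\subsection{Outline of the proof and structure of the paper}
By Parseval's identity, a block of $S_{n,a}$ cannot be close to a Gaussian block everywhere. We can, however, choose where the error goes. Take a weight $w\ge1$ that varies slowly at the wavelength of the block, and suppose that $\int w\phi_l^2\le C$ for each eigenfunction in the block. Lemma~\ref{lem:coupling} then yields a coupling whose error at $x$ is bounded by a negative power of $w(x)$.

We choose $w$ by feedback. For $T\le n\le 2T$, it is large at points that look thick at time $T$. It also blows up where the error accumulated since time $T$ approaches a barrier at height $A\sqrt T$. The error therefore slows down near the barrier, and this in turn keeps $\int w\phi_l^2$ bounded. Barrier potentials of this kind are used in discrepancy theory \cite{BLV}, and Remark~\ref{rk:field} is akin to Spencer's theorem \cite{Spe}. We need little information about individual eigenfunctions: away from the boundary, $\phi_l^2\,\d x$ gives mass $O(r)$ to a ball of radius $r\ge1/\omega_l$, and this holds on every domain.

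The exponent $t^2$ arises as follows. Points that become thick only after time $n$ have chaos mass about $e^{-\gamma^2n/2}$. At such points $|\log R_\gamma|$ is at most of order $\gamma\sqrt n$ by the barrier, and it is often of that order by Parseval's identity.

Section~\ref{sec:coupling} constructs the coupling and deduces Theorem~\ref{thm:main} from Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:open} contains an extension and open questions. The appendices prove the spectral estimates and the existence of the chaos.

\subsection{Some notation}
Constants $c,C>0$ depend only on $D$ and the law of $a_1$, unless we say otherwise. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $|v|$ and $|v|_\infty$ for the Euclidean and maximum norms of a vector, and $|Q|$ for the volume of a set. The notation $U\Subset O$ means that $\overline U$ is a compact subset of $O$. The letter $T$ always denotes a power of $2$.

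We use Gaussian concentration and three other standard inequalities; see \cite{BLM}. The first is Bernstein's inequality,
\begin{equation}\label{eq:bern}
\|\langle v,b\rangle\|_p\le C(\sqrt p\,|v|+p\,|v|_\infty),\qquad b\in\{a,g\},\ p\ge2 .
\end{equation}
The second is Talagrand's inequality: a convex $L$-Lipschitz function $F$ of independent $[0,1]$-valued variables satisfies $\|F-\E F\|_p\le CL\sqrt p$. The third is the Efron--Stein inequality. For a function $F$ of independent variables, it bounds $\Var F$ by $\sum_k\E(F-F_k)^2$ for any $F_k$ not depending on the $k$th variable. It also bounds $\Var F$ by $\sum_k\E(F-F_k')_+^2$, where $F_k'$ is obtained by resampling the $k$th variable.

\section{Spectral estimates, Gaussian coupling, and proof of Theorem~\ref{thm:main}}\label{sec:coupling}

\subsection{The frequency blocks}
Let $\Lambda_1:=\{k:\omega_k\le e\}$ and $\Lambda_m:=\{k:e^{m-1}<\omega_k\le e^m\}$ for $m\ge2$. Then $ce^{-dm}\le c_k^2\le Ce^{-dm}$ on $\Lambda_m$. For real coefficients $b$, put
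\[
X_{m,b}:=\sum_{k\in\Lambda_m}b_kf_k,\qquad\text{so that}\qquad S_{n,b}=\sum_{m=1}^nX_{m,b},\quad S_{0,b}:=0 .
\]
If $D\subset\R^d$, let $\rho(x):=\min\{1,\dist(x,\partial D)\}$. If $D$ is a closed manifold, let $\rho$ be the minimum of $1$ and the injectivity radius of $D$. Set $D_s:=\{x\in D:\rho(x)\ge s\}$. The following lemma is proved in Appendix~\ref{app:spec}.

\begin{lemma}\label{lem:spec}
\begin{enumerate}[\rm(i)]
\item For all $m\ge1$, we have $|\Lambda_m|\le Ce^{dm}$ and $\sum_{k\in\Lambda_m}f_k^2\le C$ on $D$. Moreover, $\Var S_{n,a}=n+O(1)$ uniformly on each compact set.
\end{enumerate}
If $20e^{-m}\le s\le1$, the following also hold.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{1}
\item On $D_s$, we have $\max_{k\in\Lambda_m}|f_k|\le Cs^{-1}e^{-m/2}$, and $|\nabla X_{m,b}|\le Ce^m|b|$ for all $b\in\R^{\Lambda_m}$.
\item If $\omega_l>e^m$, then $\int_{D_s}X_{m,b}^2\,\phi_l^2\le Cs^{-2}e^{-m}|b|^2$ for all $b\in\R^{\Lambda_m}$.
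\item For $x\in D_s$, $p\ge2$ and $b\in\{a,g\}$,
\[
\Big\|\sup_{B(x,e^{-m})}|\nabla X_{m,b}|\Big\|_p\le Ce^m\big(\sqrt p+ps^{-1}e^{-m/2}\big).
\]
\end{enumerate}
\end{lemma}

By (i) and (ii), $\sum_k|f_k|^3$ converges uniformly on compact sets. Also $\log\E e^{\lambda a_1}=\lambda^2/2+O(|\lambda|^3)$ for bounded $\lambda$. Hence, for each fixed $\gamma>0$ and uniformly on each compact set,
\begin{equation}\label{eq:Z}
\log\frac{Z_{n,\gamma,g}}{Z_{n,\gamma,a}}\ \text{ converges as }n\to\infty,\qquad\text{and}\qquad \log Z_{n,\gamma,a}=\frac{\gamma^2n}2+O(1).
\end{equation}

Let $\cE_{n,\gamma,a}$ denote the density in \eqref{eq:chaos}. The next proposition is proved in Appendix~\ref{app:exist}. On the circle, its convergence statement is due to Junnila \cite{Jun}.

\begin{proposition}\label{prop:exist}
Let $\gamma\in(0,\sqrt{2d})$. Almost surely, $\mu_{n,\gamma,a}$ converges weakly to a finite measure $\mu_{\gamma,a}$ of full support. Put $\mu^{(n)}_{\gamma,a}:=\cE_{n,\gamma,a}^{-1}\,\mu_{\gamma,a}$. There is $p\in(1,2)$ such that, for compact $K\subseteq D$, Borel $Q\subseteq K$ and $n\ge0$,
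\begin{equation}\label{eq:tailchaos}
\big\|\mu^{(n)}_{\gamma,a}[Q]-|Q|\big\|_p\le C_{K,\gamma}\,e^{-dn(1-1/p)}|Q|^{1/p}.
\end{equation}
\end{proposition}

\subsection{Coupling with a Gaussian field}
We begin with a weighted coupling of finite vectors. As in \cite{BG}, it starts from a Skorokhod embedding of each coordinate.

\begin{lemma}\label{lem:coupling}
Let $\Sigma$ be a positive definite $N\times N$ matrix. There is a coupling of $a=(a_1,\dots,a_N)$ with a standard Gaussian vector $g$ such that, for all $v\in\R^N$ and $p\ge2$,
\[
\|\langle v,a-g\rangle\|_p^2\le Cp\,\langle v,\Sigma^{-1}v\rangle^{1/2}\bigg[\Big(\sum_k\Sigma_{kk}v_k^2\Big)^{1/2}+p^6\big(\|\Sigma\|_{\rm op}\,|v|\,|v|_\infty\big)^{1/2}\bigg].
\]
\end{lemma}

\begin{proof}
Skorokhod's theorem \cite[Theorem~A.1]{HH} gives i.i.d.\ pairs $(B_k,\tau_k)$, each consisting of a Brownian motion and a stopping time, such that we may take $a_k=B_k(\tau_k)$, with $\E\tau_k=1$ and $\|\tau_k\|_p\le Cp\|a_1\|_{2p}^2\le Cp^3$. Put $m(s):=\P(\tau_1>s)$. Then
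\begin{equation}\label{eq:m}
\int_0^\infty m(s)\,\d s=1,\qquad m(s)^{1/p}\le\|\tau_1\|_{2p}^2\,s^{-2}\le Cp^6s^{-2}.
\end{equation}
Let $M_s:=\operatorname{diag}(\one_{\{s<\tau_k\}})$, so that $a=\int_0^\infty M_s\,\d B_s$. Let $\Gamma:=\Sigma^{1/2}$. Times with $m(s)=0$ play no role. At the other times, define
\[
P_1:=\Gamma M\Gamma,\qquad P_2:=m\Gamma^2,\qquad \Theta:=P_1-P_2,\qquad P:=P_1+\Theta_-=P_2+\Theta_+ ,
\]
where $\Theta_\pm$ are the positive and negative parts of the symmetric matrix $\Theta$. The matrix $P$ is invertible and dominates $P_1$, $P_2$, $\Theta_+$ and $\Theta_-$. Therefore
\[
V:=(m^{1/2}\Gamma P^{-1/2})(P^{-1/2}\Gamma M)
\]
is a product of two contractions. With an independent $N$-dimensional Brownian motion $B'$, set
\[
g:=\int_0^\infty m(s)^{1/2}\big(V_s\,\d B_s+(I-V_sV_s^{\mathsf T})^{1/2}\,\d B'_s\big).
\]
This is a standard Gaussian vector, by L\'evy's characterization and \eqref{eq:m}.

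The martingale with terminal value $\Gamma(a-g)$ has covariation rate
\[
P_1+P_2-P_2P^{-1}P_1-P_1P^{-1}P_2=|\Theta|-\Theta_+P^{-1}\Theta_--\Theta_-P^{-1}\Theta_+ ,
\]
where $|\Theta|=\Theta_++\Theta_-$. Since $|\Theta|P^{-1}|\Theta|\succeq0$ and $\Theta_\pm P^{-1}\Theta_\pm\preceq\Theta_\pm$, this rate is at most $2|\Theta|$. Apply $\langle y,|\Theta|y\rangle\le|y|\,|\Theta y|$ with $y=\Gamma^{-1}v$. The total quadratic variation of $\langle v,a-g\rangle$ is then at most
\[
2\langle v,\Sigma^{-1}v\rangle^{1/2}\int_0^\infty F_s\,\d s,\qquad F_s:=|\Gamma(M_s-m(s)I)v| .
\]
By independence, $\E F_s^2\le m(s)\sum_k\Sigma_{kk}v_k^2$. As a function of the indicators, $F_s$ is convex and $\|\Gamma\|_{\rm op}|v|_\infty$-Lipschitz. Talagrand's and Minkowski's inequalities give, respectively,
\[
\|F_s\|_p\le m(s)^{1/2}\Big(\sum_k\Sigma_{kk}v_k^2\Big)^{1/2}+C\sqrt p\,\|\Gamma\|_{\rm op}|v|_\infty,\qquad \|F_s\|_p\le2\|\Gamma\|_{\rm op}|v|\,m(s)^{1/p}.
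\]
Integrate the first bound up to $s=(|v|/|v|_\infty)^{1/2}$ and the second beyond that point, using \eqref{eq:m}. This bounds $\|\int F_s\,\d s\|_p$ by $C$ times the bracket in the statement. We conclude with the Burkholder--Davis--Gundy inequality for continuous martingales, whose constant is at most $C\sqrt p$ \cite{CK}.
\end{proof}

In this construction $a$ does not depend on $\Sigma$, and the integrands defining $g$ are measurable functions of $\Sigma$. We may therefore apply the lemma conditionally, with fresh Brownian motions, to a matrix determined by earlier blocks.

We now define the coupling of Theorem~\ref{thm:main}. Write
\[
H_n:=S_{n,a}-S_{n,g},\qquad \cF_n:=\sigma(a_k,g_k:\omega_k\le e^n).
\]
Let $q:=2d+4$, and let $A\ge1$ be a large constant. Couple the blocks $\Lambda_1$ and $\Lambda_2$ independently. For $T\in\{2,4,8,\dots\}$, define
\[
\ep:=T^{-2},\qquad \delta(u):=\big(\ep^2+(1-u^2)_+^2\big)^{1/2},\qquad z_T:=T^{-3/4}(S_{T,g}-S_{T/2,g}).
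\]
For $T\le n\le2T$, suppressing the dependence on $T$, define
\begin{equation}\label{eq:weights}
u_n:=\frac{H_n-H_T}{A\sqrt T},\quad \delta_n:=\min\{\delta(u_n),\delta(z_T)\},\quad K_n:=D_{n/T^2},\quad w_n:=1+\one_{K_n}\delta_n^{-q}.
\end{equation}
For $T\le n<2T$, conditionally on $\cF_n$, couple the block $\Lambda_{n+1}$ by Lemma~\ref{lem:coupling} with
\begin{equation}\label{eq:Sigma}
\Sigma_{kl}:=e^{dn}\int_Dw_nf_kf_l,\qquad k,l\in\Lambda_{n+1}.
\end{equation}
Since $1\le w_n\le2\ep^{-q}$, we have $cI\preceq\Sigma\preceq C\ep^{-q}I$. Given $\cF_n$, the new blocks of $a$ and of $g$ each have the correct product law. Hence both sequences are i.i.d. The construction does not involve $\gamma$.

\begin{proposition}\label{prop:key}
If $A$ is large enough, then almost surely the following holds for all large $T$. For all $T\le n\le2T$ and all $x\in D_{2/T}$,
\[
|H_n(x)-H_T(x)|\le\begin{cases}2A\sqrt T&\text{always},\\ A/\sqrt T&\text{if }|z_T(x)|\ge1.\end{cases}
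\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}
Fix $\gamma$ and an open set $O\Subset D$. It suffices to work on $O$, since countably many such sets exhaust $D$. We drop $\gamma$ from the notation.

Consider the open sets $O_T:=\{x\in O:|z_T(x)|<1\}$. The process $(\mu_{n,g}[O_T])_{n\ge T}$ is a non-negative martingale. By Lemma~\ref{lem:spec}(i), its mean is at most
\[
|O|\exp\big(\gamma T^{3/4}-\gamma^2T/4+O(1)\big).
\]
Doob's inequality and the Borel--Cantelli lemma show that, almost surely, for all large $T$,
\begin{equation}\label{eq:bad}
\mu_g[O_T]\le\sup_{n\ge T}\mu_{n,g}[O_T]\le e^{-\gamma^2T/6}.
\end{equation}
The first inequality holds because $O_T$ is open.

The rest of the argument is deterministic. Choose $T_0$ such that $O\subseteq D_{2/T_0}$ and such that \eqref{eq:bad} and Proposition~\ref{prop:key} apply for $T\ge T_0$. Below, $N$ and $n$ are powers of $2$ with $T_0\le N\le n$. We have $\mu_{n,a}=R_n\mu_{n,g}$ for the continuous function
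\[
R_n:=e^{\gamma H_n}Z_{n,g}/Z_{n,a}.
\]
Let $L_n(x)$ be the supremum of those $T\in[T_0,n)$ for which $x\in O_T$, and let it be $0$ if there are none. We also allow $n=\infty$ here. Summing the bounds of Proposition~\ref{prop:key} over $T$ and using \eqref{eq:Z}, we find a finite random $\mathfrak C$ such that
\begin{equation}\label{eq:Rbound}
|\log R_N|\le\mathfrak C+7A\gamma\sqrt{L_n}\qquad\text{on }O,\ \text{for all }T_0\le N\le n\le\infty,\ N<\infty .
\end{equation}
In the same way, $R_N/R_n=1+o(1)$ on $\{L_n<N\}$ as $N\to\infty$, uniformly in $x$ and $n$. Since $\{L_n=T\}\subseteq O_T$, we obtain
\begin{equation}\label{eq:cauchy}
\int_O|R_n-R_N|\,\d\mu_{n,g}\le o(1)\,\mu_{n,a}[O]+2\sum_{T\ge N}e^{\mathfrak C+7A\gamma\sqrt T-\gamma^2T/6}.
\end{equation}
As $\sup_n\mu_{n,a}[O]<\infty$, the right-hand side tends to $0$ as $N\to\infty$, uniformly in $n$.

By \eqref{eq:bad}, $L_\infty<\infty$ at $\mu_g$-almost every point of $O$. At such points $R_N$ converges to a limit $R\in(0,\infty)$. By \eqref{eq:bad} and \eqref{eq:Rbound}, the convergence is dominated in $L^1(O,\mu_g)$. For $h\in C_c(O)$, let first $n\to\infty$ and then $N\to\infty$ in \eqref{eq:cauchy}. This gives
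\[
\int h\,\d\mu_a=\lim_{N\to\infty}\int hR_N\,\d\mu_g=\int hR\,\d\mu_g .
\]
So the two measures are equivalent on $O$, with density $R$. Finally, for $T\ge T_0$,
\[
\bar\mu[L_\infty=T]\le\big(1+e^{\mathfrak C+7A\gamma\sqrt T}\big)e^{-\gamma^2T/6}.
\]
For $t>\mathfrak C$, the inequality $|\log R|>t$ forces $L_\infty>(t-\mathfrak C)^2/(7A\gamma)^2$. Summing over such $T$ gives \eqref{eq:upper} with $c=1/(294A^2)$. \qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}
In this section the constants do not depend on $A$, but the threshold above which $T$ counts as large may do so. Fix a large $T$. Let $\Phi:=\delta^{-q}$. This function has a Lipschitz derivative, and direct differentiation gives
\begin{equation}\label{eq:Phi}
\ep\le\delta\le\sqrt2,\qquad|\delta'|\le2,\qquad|\Phi'|\le C\Phi/\delta,\qquad|\Phi''|\le C\Phi/\delta^2\ \text{ a.e.}
\end{equation}
For $T\le n\le2T$, we monitor the weight against every eigenfunction still to be coupled before time $2T$. Put
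\[
\cL_n:=\{l:e^n<\omega_l\le e^{2T}\},\qquad J_{n,l}:=\int_{K_n}\Phi(u_n)\,\phi_l^2 .
\]
Then $|\cL_n|\le Ce^{2dT}$, and $J_{T,l}\le1$ because $u_T=0$. With a constant $C_1$ chosen below, define the events
\begin{align*}
\cA_m&:=\big\{|\nabla X_{m,a}|+|\nabla X_{m,g}|\le C_1\sqrt T\,e^m\text{ on }K_T\big\},\qquad T/2<m\le2T,\\
\cG_T&:=\bigcap_{T/2<m\le T}\cA_m\cap\Big\{\int_{K_T}\Phi(z_T)\,\phi_l^2\le2^q\text{ for all }l\in\cL_T\Big\},
\end{align*}
and, for $T\le n<2T$,
\begin{align*}
\cG'_{n+1}&:=\cG_n\cap\cA_{n+1}\cap\big\{|u_{n+1}-u_n|\le\delta_n/4\text{ on }K_{n+1}\big\},\\
\cG_{n+1}&:=\cG'_{n+1}\cap\big\{J_{n+1,l}\le12\text{ for all }l\in\cL_{n+1}\big\}.
\end{align*}
Note that $\cG_n\in\cF_n$. We will show that, for suitable $C_1$ and $A$, all large $T$, and $T\le n<2T$:
\begin{enumerate}[(A)]
\item $\P(\cG_T^c)+\sum_m\P(\cA_m^c)\le e^{-T}$;
\item $\P(\cG_n\setminus\cG'_{n+1})\le Ce^{-T}$;
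\item $\P(\cG'_{n+1}\setminus\cG_{n+1})\le e^{-T}$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:key} given {\rm(A)--(C)}]
By the Borel--Cantelli lemma, $\cG_{2T}$ holds for all large $T$. Work on this event, and let $x\in K_{2T}=D_{2/T}$. If $|u_n(x)|<1$, then $|u_{n+1}(x)|\le3/2$. If $|u_n(x)|\ge1$, then $\delta_n(x)=\ep$, so the next step has size at most $\ep/4$. Hence $|u_n(x)|\le3/2+T\ep/4\le2$ for all $n$. If $|z_T(x)|\ge1$, then $\delta_n(x)=\ep$ for all $n$, so $|u_n(x)|\le T\ep=1/T$.
\end{proof}

\subsection{Proof of (A): gradients and the thick set}
Cover $K_T=D_{1/T}$ by at most $Ce^{2dT}$ balls of radius $e^{-m}$ centred in $K_T$. Apply Lemma~\ref{lem:spec}(iv) with $p=4dT$, and then Markov's inequality. For a suitable $C_1$, this gives $\P(\cA_m^c)\le Ce^{2dT}e^{-4dT}$.

Next, $\Phi(u)\le(4/3)^q+16\ep^{-q}(|u|-1/4)_+^2$, and $(4/3)^q+16\le2^q$. So it suffices to show that
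\[
N_l:=\Big(\int_{K_T}(|z_T|-1/4)_+^2\,\phi_l^2\Big)^{1/2}\le\ep^{q/2}\qquad\text{for all }l\in\cL_T .
\]
The variable $z_T(x)$ is centred Gaussian with variance at most $CT^{-1/2}$, so $\E N_l^2\le Ce^{-c\sqrt T}$. By Lemma~\ref{lem:spec}(iii), $N_l$ is a Lipschitz function of $g$ with constant at most $CT\sum_{m>T/2}e^{-m/2}\le CTe^{-T/4}$. Gaussian concentration gives $\P(N_l>\ep^{q/2})\le\exp(-e^{T/4})$ for large $T$. A union bound over $l$ proves (A). \qed

\subsection{Proof of (B): the error in one block}
Take $A\ge4C_1$ and work on $\cG_n$. On $K_T$, both $|\nabla u_n|$ and $|\nabla z_T|$ are at most $e^n/2$. If $x\in K_{n+1}$, then $B(x,e^{-n})\subseteq K_n$. So \eqref{eq:Phi} gives
\begin{equation}\label{eq:lip}
|\delta_n(y)-\delta_n(x)|\le e^n\dist(x,y),\qquad x\in K_{n+1},\ y\in B(x,e^{-n}).
\end{equation}
Write $Y:=H_{n+1}-H_n$, and let $\|\cdot\|_{p,n}$ be the $L^p$ norm conditional on $\cF_n$. We claim that, on $\cG_n$,
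\begin{equation}\label{eq:step}
\|Y(x)\|_{p,n}\le C\sqrt p\,\delta_n(x),\qquad x\in K_{n+1},\quad2\le p\le8dT .
\end{equation}
To see this, we estimate the terms of Lemma~\ref{lem:coupling} for the matrix \eqref{eq:Sigma} and the vector $v=(f_k(x))_{k\in\Lambda_{n+1}}$.

Since $\delta_n^{-q}\le\Phi(u_n)+\Phi(z_T)$ and $\Lambda_{n+1}\subseteq\cL_n$, the definition of $\cG_n$ gives $\Sigma_{kk}\le C$. By Lemma~\ref{lem:spec}, $|v|\le C$ and $|v|_\infty\le CTe^{-T/2}$. Also $\|\Sigma\|_{\rm op}\le CT^{2q}$. Hence the bracket in Lemma~\ref{lem:coupling} is at most $C$.

Now let $\eta:=\delta_n(x)^2/2$, so that $\eta\le\min\{1,\delta_n(x)\}$, and let $B:=B(x,\eta e^{-n})$. By \eqref{eq:lip}, $\delta_n\le2\delta_n(x)$ on $B$. Therefore $w_n\ge c\eta^{-d-2}$ on $B$. For $b\in\R^{\Lambda_{n+1}}$, Lemma~\ref{lem:spec}(ii) and $\Sigma\succeq cI$ give
\[
\langle b,v\rangle^2=X_{n+1,b}(x)^2\le\frac2{|B|}\int_BX_{n+1,b}^2+C\eta^2|b|^2\le C\eta^2e^{dn}\int_Dw_nX_{n+1,b}^2=C\eta^2\langle b,\Sigma b\rangle .
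\]
Taking $b=\Sigma^{-1}v$ yields $\langle v,\Sigma^{-1}v\rangle^{1/2}\le C\eta$. This proves \eqref{eq:step}.

Choose an $e^{-3T}$-net of $K_{n+1}$ with at most $Ce^{3dT}$ points. Use \eqref{eq:step} with $p=4dT$. Outside an event of conditional probability $Ce^{-T}$, we get $|Y|\le C\sqrt T\,\delta_n$ at every point of the net. On $\cA_{n+1}$, a displacement by $e^{-3T}$ changes $Y$ by at most $C_1\sqrt Te^{-T}$. By \eqref{eq:lip}, it changes $\delta_n$ by at most $e^{-T}$. Since $e^{-T}\le\ep\le\delta_n$, we get $|Y|\le C_2\sqrt T\,\delta_n$ on all of $K_{n+1}$. Taking $A\ge4C_2$ and using (A) proves (B). \qed

\subsection{Proof of (C): the weight stays integrable}
Let $p:=4dT$ and $l\in\cL_{n+1}$. On $\cG'_{n+1}$ and for $x\in K_{n+1}$, the function $\delta$ is at least $\delta(u_n(x))/2$ between $u_n(x)$ and $u_{n+1}(x)$. Taylor's formula and \eqref{eq:Phi} give
\[
\Phi(u_{n+1})\le\Phi(u_n)+\Phi'(u_n)\frac{Y}{A\sqrt T}+C\,\Phi(u_n)\frac{Y^2}{A^2T\delta_n^2}\qquad\text{on }K_{n+1}.
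\]
Integrate against $\phi_l^2$ over $K_{n+1}\subseteq K_n$. On $\cG'_{n+1}$ this gives
\begin{equation}\label{eq:rec}
J_{n+1,l}\le J_{n,l}\Big(1+\frac{\Psi}{A^2T}\Big)+|\Psi'|,
\end{equation}
where, with the convention $0/0=0$,
\[
\Psi:=\frac C{J_{n,l}}\int_{K_{n+1}}\Phi(u_n)\frac{Y^2}{\delta_n^2}\,\phi_l^2,\qquad \Psi':=\frac1{A\sqrt T}\int_{K_{n+1}}\Phi'(u_n)\,Y\phi_l^2 .
\]

On $\cG_n$, Minkowski's inequality and \eqref{eq:step} give $\|\Psi\|_{j,n}\le C_3j$ for $1\le j\le p$. We fix $A$ so that, in addition to the earlier requirements, $A^2\ge8deC_3$. Since $\binom pj\le(ep/j)^j$,
\[
\E\Big[\Big(1+\frac\Psi{A^2T}\Big)^p\Bigm|\cF_n\Big]\le\sum_{j=0}^p\Big(\frac{eC_3p}{A^2T}\Big)^j\le2\qquad\text{on }\cG_n .
\]
The term $\Psi'$ equals $\langle h,a-g\rangle$ for an $\cF_n$-measurable vector $h\in\R^{\Lambda_{n+1}}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:spec}(iii), $|h|\le C\ep^{-q-1}Te^{-T/2}$. Applying \eqref{eq:bern} conditionally, to $a$ and to $g$ separately, gives $\|\Psi'\|_p\le1/T$.

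Let $\beta_T:=1$, and let $\beta_n:=\|J_{n,l}\one_{\cG'_n}\|_p$ for $n>T$. Then \eqref{eq:rec} implies $\beta_{n+1}\le2^{1/p}\beta_n+1/T$. The sets $\cL_n$ decrease, so this also holds at all earlier steps for the same $l$. There are at most $T$ steps, whence $\beta_{n+1}\le2^{T/p}\cdot2\le4$. By Markov's inequality and a union bound over $l$,
\[
\P(\cG'_{n+1}\setminus\cG_{n+1})\le Ce^{2dT}3^{-4dT}\le e^{-T}.
\]
This proves (C), and with it Proposition~\ref{prop:key}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Here $a_1$ is not Gaussian and the coupling is arbitrary. Every probability estimate below concerns only one of the two sequences. We let $n\to\infty$ along
\[
\cS:=\{\lfloor e^{\sqrt j}\rfloor:j\ge1\}.
\]
Ratios of consecutive elements of $\cS$ tend to $1$, and $\sum_{n\in\cS}n^{-\kappa}<\infty$ for every $\kappa>0$. Hence events of probability $O(n^{-\kappa})$ occur for only finitely many $n\in\cS$. The first lemma says that the two fields differ by order $\sqrt n$ on a set of positive volume. The second reads off the fields from the measures.

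\begin{lemma}\label{lem:far}
\begin{enumerate}[\rm(i)]
\item For each non-empty open $U\Subset D$ there is $y>0$, independent of the coupling, such that almost surely $\liminf_{n\in\cS}|U\cap\{\pm H_n>y\sqrt n\}|>0$ for both signs.
\item For each $y\in(0,\mathsf W)$ there is an open $U\Subset D$ such that almost surely $\liminf_{n\in\cS}|U\cap\{|H_n|>y\sqrt n\}|>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cells}
Let $\gamma\in(0,\sqrt{2d})$, and let $U\Subset O\subseteq D$ be open. Almost surely, for large $n\in\cS$, there is a finite family of disjoint Borel subsets of $O$, called good cells, which covers $U$ up to volume $o(1)$ and has the following property. Uniformly over good cells $Q$, points $x\in Q$, and $b\in\{a,g\}$,
\[
S_{n,b}(x)=O(n^{2/3}),\qquad\log\frac{\mu_{\gamma,b}[Q]}{|Q|}=\gamma S_{n,b}(x)-\frac{\gamma^2n}2+O(n^{1/3}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower} given the lemmas]
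Take a non-empty open $U\Subset O$, take $y$ from Lemma~\ref{lem:far}(i), and let $0<y'<y$. For large $t$, let $n$ be the least element of $\cS$ with $\gamma y'\sqrt n\ge t$. Let $G$ be the union of the good cells that meet $\{H_n>y\sqrt n\}$. Its volume is bounded below, so Lemma~\ref{lem:cells} gives
\[
\mu_{\gamma,a}[G]\ge2e^t\mu_{\gamma,g}[G],\qquad\mu_{\gamma,a}[G]\ge e^{-\gamma^2n/2-o(n)} .
\]
The set $G\cap\{R_\gamma\le e^t\}$ has $\mu_{\gamma,a}$-mass at most $e^t\mu_{\gamma,g}[G]$. Therefore
\[
\mu_{\gamma,a}\big[O\cap\{\log R_\gamma>t\}\big]\ge\tfrac12\mu_{\gamma,a}[G]\ge\exp\Big(-(1+o(1))\frac{t^2}{2y'^2}\Big).
\]
Exchanging $a$ and $g$ treats the other sign. This proves \eqref{eq:lower1}. For \eqref{eq:lower2}, take $O=D$ and use Lemma~\ref{lem:far}(ii). For each $n$ the same argument applies with at least one of the two signs. Then let $y'$ and $y$ increase to $\mathsf W$.
\end{proof}

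\begin{proof}[Proof of Lemma~\ref{lem:far}]
Put $h_n:=H_n/\sqrt n$.

\emph{Step 1: first and fourth moments.} Let $b\in\{a,g\}$. By Bessel's inequality, the martingale $\int_US_{n,b}$ is bounded in $L^2$. Hence $\int_Uh_n\to0$ almost surely.

Consider the seminorm $N(b):=\|S_{n,b}\|_{L^4(D)}$. By \eqref{eq:bern} and Lemma~\ref{lem:spec}(i), $\E N(b)^4\le Cn^2$. For $v\in\R^{\Lambda_m}$,
\[
\|X_{m,v}\|_{L^4(D)}^2\le\|X_{m,v}\|_{L^2(D)}\|X_{m,v}\|_{L^\infty(D)}\le Ce^{-dm/2}|v|^2 .
\]
So every subgradient $\zeta$ of $N$ satisfies $\sum_{k\in\Lambda_m}\zeta_k^2\le Ce^{-dm/2}$. Let $b'$ be an independent copy of $b$. Convexity and the Efron--Stein inequality give
\[
\Var N(b)\le C\sum_me^{-dm/2}\,\E\max_{k\in\Lambda_m}(b_k-b'_k)^2\le C\sum_mm^2e^{-dm/2}\le C .
\]
By Chebyshev's inequality, almost surely
\begin{equation}\label{eq:four}
\int_Dh_n^4\le C\qquad\text{for all large }n\in\cS .
\end{equation}

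\emph{Step 2: proof of} (ii). Unless indicated otherwise, sums below run over $\omega_k\le e^n$. By Lemma~\ref{lem:spec}(i) and dominated convergence, $\sum c_k^2=(|D|+o(1))n$. Consider the probability measure on $\R^2$ proportional to $\sum c_k^2\,\boldsymbol\delta_{(a_k,g_k)}$, a weighted sum of point masses. Since $\sum_{k\ge1}c_k^4<\infty$, Kolmogorov's convergence criterion shows that its marginals almost surely converge weakly to the laws of $a_1$ and $g_1$. Parseval's identity and lower semicontinuity of the Wasserstein distance give
\[
\liminf_n\int_Dh_n^2=\liminf_n\frac1n\sum c_k^2(a_k-g_k)^2\ge\mathsf W^2|D| .
\]
By \eqref{eq:four}, $\int_Dh_n^2\le y^2|D|+C|\{|h_n|>y\}|^{1/2}$. So $|\{|h_n|>y\}|$ is eventually bounded below by a positive deterministic constant. Choose $U$ with $|D\setminus U|$ less than half of this constant.

\emph{Step 3: proof of} (i). For real coefficients $b$, let $\ell_k(b):=c_k^{-1}\int_US_{n,b}\,\phi_k$. Bessel's inequality gives
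\begin{equation}\label{eq:bessel}
\sum c_k^2\,\ell_k(b)^2\le\int_US_{n,b}^2 .
\end{equation}
The coefficient of $b_k$ in the linear form $\ell_k$ is $\alpha_k:=\int_U\phi_k^2\in[0,1]$. For large $n$, Lemma~\ref{lem:spec}(i) and \eqref{eq:bessel} give
\[
\sum c_k^2\le Cn,\qquad\sum c_k^2\alpha_k\ge|U|n/2,\qquad\sum c_k^2\Var\ell_k(a)\le Cn .
\]
Hence, for a small $\theta=\theta(U)>0$, the set $I:=\{k:\omega_k\le e^n,\ \alpha_k\ge\theta,\ \Var\ell_k(a)\le1/\theta\}$ satisfies $\sum_{k\in I}c_k^2\ge\theta n$.

We claim that there is $\theta'>0$, independent of $n$, such that for each $k\in I$ some smooth $\psi_k$ with $|\psi_k'|,|\psi_k''|\le1$ satisfies
\[
\E\psi_k(\ell_k(a))-\E\psi_k(\ell_k(g))\ge\theta' .
\]
Indeed, $\ell_k(a)$ is the sum of $\alpha_ka_k$ and an independent centred variable of variance at most $1/\theta$, while $\ell_k(g)$ is centred Gaussian with variance at most $1/\theta$. If the claim failed, a subsequential limit would give $\alpha\ge\theta$ and a variable $\xi$ independent of $a_1$ such that $\alpha a_1+\xi$ is Gaussian. By Cram\'er's theorem \cite{Cra}, independent summands of a Gaussian variable are Gaussian. This contradicts the assumption on $a_1$.

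Let $F(b):=\sum_{k\in I}c_k^2\psi_k(\ell_k(b))$, so that $\E F(a)-\E F(g)\ge\theta\theta'n$. By \eqref{eq:bessel},
\[
|F(b)-F(b')|\le C\sqrt n\,\|S_{n,b}-S_{n,b'}\|_{L^2(U)},\qquad|\nabla F|\le C\sqrt n,\qquad|\partial_l^2F|\le c_l^2 .
\]
For $b\in\{a,g\}$, let $b^l$ be $b$ with its $l$th entry set to $0$. Then
\[
F(b)-F(b^l)=b_l\,\partial_lF(b^l)+O(c_l^2b_l^2),\qquad \partial_lF(b^l)=\partial_lF(b)+O(c_l^2|b_l|).
\]
Since $b_l$ is independent of $b^l$, the Efron--Stein inequality gives
\[
\Var F(b)\le C\,\E|\nabla F(b)|^2+C\sum_lc_l^4\le Cn .
\]
Thus, almost surely, $F(a)-F(g)\ge\theta\theta'n/2$ for large $n\in\cS$. It follows that $\int_Uh_n^2\ge c(\theta\theta')^2$.

By \eqref{eq:four} and H\"older's inequality, $\int_U|h_n|\ge3\theta''$ for a deterministic $\theta''>0$. Since $\int_Uh_n\to0$, eventually $\int_U(h_n)_\pm\ge\theta''$. On the other hand, \eqref{eq:four} gives
\[
\int_U(h_n)_\pm\le y|U|+C\,|U\cap\{\pm h_n>y\}|^{3/4}.
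\]
This proves (i) with $y=\theta''/(2|U|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Here constants may depend on $U$, $O$ and $\gamma$. Let $\ell:=n^{1/(4d+4)}$ and $r:=\ell e^{-n}$. Take a maximal $r$-separated subset of $U$, and intersect its Voronoi cells with the corresponding balls of radius $r$. This gives disjoint cells $Q$ covering $U$, with $B(x_Q,r/2)\subseteq Q\subseteq B(x_Q,r)$. For large $n$ they lie in a fixed compact subset of $O$. Call $Q$ good if, for both $b=a$ and $b=g$,
\[
|S_{n,b}(x_Q)|\le n^{2/3},\qquad\sup_Q|S_{n,b}-S_{n,b}(x_Q)|\le n^{1/3},\qquad\frac12\le\frac{\mu^{(n)}_{\gamma,b}[Q]}{|Q|}\le2 .
\]
By \eqref{eq:Z}, good cells have the stated property.

The first condition fails with probability at most $Cn^{-1/3}$. By \eqref{eq:tailchaos}, the third fails with probability at most $C\ell^{-d(p-1)}$. For $m\le n$, the ball $B(x_Q,r)$ is covered by $C\ell^d$ balls of radius $e^{-m}$. So $\E\sup_{B(x_Q,r)}|\nabla X_{m,b}|\le C\ell^de^m$. This follows from Lemma~\ref{lem:spec}(iv) for large $m$, and from smoothness for the finitely many other $m$. The supremum in the second condition therefore has mean at most $C\ell^{d+1}=Cn^{1/4}$, and that condition fails with probability at most $Cn^{-1/12}$.

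The expected volume of the bad cells is thus $O(n^{-\kappa})$ for some $\kappa>0$. This is summable over $\cS$, so their volume tends to $0$ almost surely.
\end{proof}

\section{Generalizations and open questions}\label{sec:open}

\subsection{Other reference measures}
Proposition~\ref{prop:key} holds at every point, so the same coupling works for any reference measure.

\begin{theorem}
Let $\sigma$ be a deterministic Radon measure on $D$, and let $\gamma>0$. Replace $\d x$ by $\sigma$ in \eqref{eq:chaos}. Under the coupling of Theorem~\ref{thm:main}, the almost sure vague limits are equivalent and satisfy \eqref{eq:upper}. In particular, one vanishes if and only if the other does.
\end{theorem}

\begin{proof}
The martingale convergence theorem gives vague convergence, as well as $\sup_n\mu_{n,\gamma,a}[O]<\infty$ for open $O\Subset D$. Apart from $\sigma(O)<\infty$, Section~\ref{sec:pfmain} uses nothing else about the reference measure or the size of $\gamma$.
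\end{proof}

\subsection{The optimal constant}
Our theorems determine the order $t^2$, but not the best constant $c$ in \eqref{eq:upper}. On a closed manifold they place it in $(0,1/(2\mathsf W^2)]$. We do not know its value, even for random signs on the circle.

\subsection{Critical chaos}
We have not treated the renormalized measures at $\gamma=\sqrt{2d}$; for critical non-Gaussian measures in related models, see \cite{Guo,HKK}. It is natural to ask whether both tail bounds persist there.

\appendix

\section{Eigenfunction estimates}\label{app:spec}
\begin{proof}[Proof of Lemma~\ref{lem:spec}]
For $\omega\ge1$, the sum $\sum_{\omega_k\le\omega}\phi_k(x)^2$ is at most $e$ times the heat kernel on the diagonal at time $\omega^{-2}$. It is therefore at most $C\omega^d$; for $D\subset\R^d$ this uses domination by the heat kernel of $\R^d$. The first two bounds in (i) follow. H\"ormander's local Weyl law \cite{Hor} applies to any positive self-adjoint realization of $-\Delta$ and requires no boundary regularity. It states that, uniformly on compact sets,
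\[
\sum_{\omega_k\le\omega}\phi_k(x)^2=\frac{|\mathbb S^{d-1}|}{d\,(2\pi)^d}\,\omega^d+O(\omega^{d-1}).
\]
Summation by parts completes (i).

The other parts rest on two local estimates. First, for $r\le\rho(x)/4$ and smooth $F$, interior elliptic regularity and the Sobolev embedding $H^{2d}\subset C^1$ give, after rescaling,
\begin{equation}\label{eq:elliptic}
\sup_{B(x,r)}\big(F^2+r^2|\nabla F|^2\big)\le Cr^{-d}\sum_{j=0}^d\int_{B(x,2r)}(r^{2j}\Delta^jF)^2 .
\end{equation}
Second,
\begin{equation}\label{eq:ball}
\int_{B(x,r)}\phi_l^2\le C\rho(x)^{-2}\,r,\qquad\omega_l^{-1}\le r\le\rho(x)/2 .
\end{equation}
On a closed manifold, \eqref{eq:ball} is \cite[(4.1)]{Sog}, and it is trivial if the manifold is a circle.

We prove \eqref{eq:ball} for $D\subset\R^d$. Write $\omega=\omega_l$ and $\rho=\rho(x)$. Let $\chi\in C_c^\infty(B(x,\rho))$ be a rescaled standard cutoff equal to $1$ on $B(x,\rho/2)$, and let $F:=\chi\phi_l$. Since $\|\nabla\phi_l\|_{L^2}=\omega\ge2/\rho$, we have $\|(\Delta+\omega^2)F\|_{L^2}\le C\omega/\rho$. With $\varpi(\xi):=1+(|\xi|-\omega)^2$, it follows that $\int|\widehat F|^2\varpi\le C\rho^{-2}$. Any sphere meets a ball of radius $1/r$ in area at most $Cr^{1-d}$. Hence $\int_{B(\xi,1/r)}\varpi^{-1}\le Cr^{1-d}$ for all $\xi$.

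Fix a Schwartz function $\beta$ with $|\beta|\ge1$ on the unit ball and $\widehat\beta$ supported in the unit ball. Let $\beta_r:=\beta((\cdot-x)/r)$. By the Cauchy--Schwarz inequality,
\[
|\widehat{\beta_rF}(\xi)|^2\le Cr^{2d}\Big(\int_{B(\xi,1/r)}|\widehat F|\Big)^2\le Cr^{d+1}\int_{B(\xi,1/r)}|\widehat F|^2\varpi .
\]
Integrating in $\xi$ and using Plancherel's theorem proves \eqref{eq:ball}.

Now let $r:=e^{-m}$. The operator $r^{2j}\Delta^j$ multiplies each coefficient of $X_{m,b}$ by a number of modulus at most $1$. So \eqref{eq:elliptic} and (i) give the gradient bound in (ii). For $k\in\Lambda_m$ and $x\in D_{s/2}$, apply \eqref{eq:elliptic} to $\phi_k$, and then \eqref{eq:ball} with radius $3r$. This gives $\phi_k(x)^2\le Cs^{-2}r^{1-d}$. Thus the bound on $f_k$ in (ii) holds, even on $D_{s/2}$.

For (iii), let $(x_i)$ be a maximal $r$-separated subset of $D_s$. The balls $B(x_i,r)$ cover $D_s$, and their doubles have bounded overlap. By \eqref{eq:ball}, \eqref{eq:elliptic} and Parseval's identity,
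\[
\int_{D_s}X_{m,b}^2\,\phi_l^2\le Cs^{-2}r\sum_i\sup_{B(x_i,r)}X_{m,b}^2\le Cs^{-2}r^{1-d}\sum_{k\in\Lambda_m}c_k^2b_k^2\le Cs^{-2}r|b|^2 .
\]

For (iv), \eqref{eq:elliptic} and Minkowski's inequality bound the left-hand side by
\[
Cr^{-1}\max_{j\le d}\ \sup_{y\in B(x,2r)}\|r^{2j}\Delta^jX_{m,b}(y)\|_p .
\]
Since $B(x,2r)\subseteq D_{s/2}$, we conclude by \eqref{eq:bern}, (i) and the bound on $f_k$.
\end{proof}

\section{Existence of the chaos}\label{app:exist}
\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We drop $\gamma$ and $a$ from the notation, and constants may depend on $\gamma$. Fix $m\ge1$ and write
\[
G:=\frac{\cE_m}{\cE_{m-1}}=\prod_{k\in\Lambda_m}G_k,\qquad G_k:=\frac{e^{\gamma a_kf_k}}{\E e^{\gamma a_kf_k}} .
\]
By Lemma~\ref{lem:spec}(i), $\E G(x)^2\le C$ and $|G_k-1-\gamma a_kf_k|\le Ce^{C|a_k|}f_k^2$. Let $h\in L^2(D)$. We apply the Efron--Stein inequality to $\int hG$, comparing it with $\int hG/G_k$. The function $G/G_k$ is independent of $a_k$, and it is the average of $G$ over $a_k$. Using these two facts and Jensen's inequality, we get
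\[
\Var\int hG\le C\,\E\sum_{k\in\Lambda_m}\bigg[\Big(\int hGf_k\Big)^2+\Big(\int|h|Gf_k^2\Big)^2\bigg].
\]
The first terms sum to at most $Ce^{-dm}\int h^2G^2$, by Bessel's inequality. So do the second terms, because $(\int|h|Gf_k^2)^2\le c_k^2\int h^2G^2f_k^2$.

The linear map $h\mapsto\int h(G-1)$ therefore has norm at most $Ce^{-dm/2}$ from $L^2(D)$ to $L^2(\P)$. It has norm at most $2$ from $L^1(D)$ to $L^1(\P)$. By Riesz--Thorin interpolation,
\[
\Big\|\int h(G-1)\Big\|_p\le Ce^{-dm(1-1/p)}\|h\|_{L^p(D)},\qquad1\le p\le2 .
\]
Choose $1<p<\min\{2,2d/\gamma^2\}$, and let $h$ be continuous and supported in a compact set $K$. For $m>n$, \eqref{eq:Z} gives $\E(\cE_{m-1}/\cE_n)^p\le C_Ke^{\gamma^2p(p-1)(m-n)/2}$ on $K$. Apply the last display conditionally to $h\,\cE_{m-1}/\cE_n$. This yields
\[
\Big\|\int h\,\frac{\cE_m-\cE_{m-1}}{\cE_n}\Big\|_p\le C_K\,e^{-dn(1-1/p)}\,e^{-(p-1)(d/p-\gamma^2/2)(m-n)}\|h\|_{L^p(D)},
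\]
which is summable over $m>n$.

By the martingale convergence theorem, $\mu_m$ almost surely has a vague limit $\mu$. We conclude that
\[
\Big\|\int h\,\d\mu^{(n)}-\int h\Big\|_p\le C_Ke^{-dn(1-1/p)}\|h\|_{L^p(D)},\qquad \E\mu^{(n)}(\d x)=\d x .
\]
Approximating $\one_Q$ by continuous functions supported in a fixed compact neighbourhood of $K$ gives \eqref{eq:tailchaos}.

We have $\mu[D]\le\lim_m\mu_m[D]$, and $\E\mu[D]=|D|\ge\E\lim_m\mu_m[D]$. So no mass is lost, and the convergence is weak. Finally, for a non-empty open $O$, the event $\{\mu[O]>0\}$ equals $\{\mu^{(n)}[O]>0\}$ for every $n$. It is a tail event of positive probability, so it has probability one. Thus $\mu$ has full support.
\end{proof}

\end{document}
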